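\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\Pol}{\mathscr P}
\newcommand{\Rm}{\mathscr R}
\newcommand{\Lm}{\mathscr L}
\newcommand{\Sm}{\mathscr S}
\newcommand{\ot}{\otimes}
\newcommand{\be}{{\bf e}}
\newcommand{\rr}{{\bf r}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title[Tetrahedron equation and irreducibility of tensor products]
{Tetrahedron equation and irreducibility of tensor products
for generalized quantum groups}
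\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A product of three-dimensional $R$ and $L$ operators, arranged in any order,
reduces to five solutions of the Yang-Baxter equation, one by a trace and four
by boundary vectors. We identify all five with quantum $R$ matrices of
generalized quantum groups. The identification holds for every $q$ that is not
a root of unity and at every value of the spectral parameter, and it needs only
the Borel subalgebra. We also show that a tensor product of any number of the
underlying modules is irreducible if and only if the ratios of the spectral
parameters avoid an explicit set. Three cases with two sites are excluded, and
the irreducibility criterion is false for them.
\end{abstract}

\maketitle

\section{Introduction}

The tetrahedron equation \cite{Za} plays in three dimensions (3D) the role that
the Yang-Baxter equation plays in two. A well studied solution consists of the
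3D $R$ \cite{KV,BS} and the 3D $L$ \cite{BS}. A sequence
$\epsilon=(\epsilon_1,\ldots,\epsilon_n)\in\{0,1\}^n$ specifies a product of
$n$ such operators sharing a Fock space, with $R$ for $0$ and $L$ for $1$.
Removing that space by a trace, or by a pair of boundary vectors, gives
solutions $S^{\tr}(z)$ and $S^{s,t}(z)$ $(s,t\in\{1,2\})$ of the Yang-Baxter
equation.

Kuniba, Okado and Sergeev \cite[Theorem 4.1]{KOS} proved that $S^{\tr}(z)$ and
$S^{1,1}(z)$ are the quantum $R$ matrices of certain generalized quantum groups
when $\epsilon=(1,\ldots,1,0,\ldots,0)$ and the parameters are generic. The
difficulty is the irreducibility of a tensor product of two modules, which makes
the $R$ matrix unique. They expected it for all $\epsilon$, and they did not
treat the other three boundary conditions. Later progress is recalled in
Section \ref{ss:known}.

In this paper the order of $\epsilon$ is arbitrary, all five reductions are
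treated, and no parameter is assumed generic apart from $q$ not being a root of
unity. Theorem \ref{th:main} states that the space of intertwiners is a line
for \emph{every} $z\in\C^\times$, spanned by the normalized solution or by its
residue. It also lists the poles and describes the tensor product at each of
them. Theorem \ref{th:multi} gives necessary and sufficient conditions for the
cyclicity and the irreducibility of a tensor product with \emph{any number} of
factors. It is the counterpart, for these modules, of the conjecture of Akasaka
and Kashiwara \cite{AK} on fundamental representations of quantum affine
algebras, proved in \cite{FM,Ka}.

The proof derives the irreducibility from the 3D construction. The occupation
numbers of the shared Fock space are nonnegative, so the solution is triangular
with respect to the affine root lattice. As in the uniqueness proof for the
quasi $R$ matrix \cite[Chapter 4]{Lu}, this allows an induction on height, which
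shows that the solution preserves certain submodules. The construction also
shows that the solution is the permutation at $z=1$. These two facts suffice to
adapt the argument of Kang, Kashiwara, Kim and Oh \cite{KKKO}, although no
universal $R$ matrix is at our disposal.

Section \ref{sec:sol} recalls the solutions and Section \ref{sec:alg} introduces
the algebras and modules. The theorems are stated in Section \ref{sec:main} and
proved in Sections \ref{sec:I}--\ref{sec:IV}. Throughout, $q\in\C^\times$ is
not a root of unity, $p$ is a fixed square root of $-q^{-1}$, and
\[
(z;q)_m=\prod_{k=0}^{m-1}(1-zq^k),\quad (q)_m=(q;q)_m,\quad
\binom{m}{k}_{\!q}=\frac{(q)_m}{(q)_k(q)_{m-k}},\quad
[m]=\frac{q^m-q^{-m}}{q-q^{-1}}.
\]
The binomial is zero unless $0\le k\le m$.

\section{Five families of solutions to Yang-Baxter equation}\label{sec:sol}

\subsection{3D $R$ and 3D $L$}
Let $F=\bigoplus_{m\ge0}\C\ket m$, with the pairing
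$\langle m|m'\rangle=\delta_{m,m'}(q^2)_m$. Define
${\bf a}^+\ket m=\ket{m+1}$, ${\bf a}^-\ket m=(1-q^{2m})\ket{m-1}$,
${\bf h}\ket m=m\ket m$ and ${\bf k}=q^{\bf h}$. Then
\begin{equation}\label{osc}
{\bf k}\,{\bf a}^\pm=q^{\pm1}{\bf a}^\pm{\bf k},\qquad
{\bf a}^+{\bf a}^-=1-{\bf k}^2,\qquad {\bf a}^-{\bf a}^+=1-q^2{\bf k}^2 .
\end{equation}
Put $W^{(0)}=F$ and $W^{(1)}=\C\ket0\oplus\C\ket1$. The 3D $R$ and the 3D $L$
are operators $\Sm^{(0)}=\Rm$ and $\Sm^{(1)}=\Lm$ on
$W^{(0)}\ot W^{(0)}\ot F$ and $W^{(1)}\ot W^{(1)}\ot F$. Their entries from
$\ket i\ot\ket j$ to $\ket a\ot\ket b$ are the following operators on $F$
\cite[Section 2]{KOS}:
\begin{gather}
\Rm^{a,b}_{i,j}=\delta_{a+b,i+j}\sum_{\lambda+\mu=b}(-1)^\lambda
q^{\lambda+\mu^2-ib}\binom i\mu_{\!q^2}\binom j\lambda_{\!q^2}
({\bf a}^-)^\mu({\bf a}^+)^{j-\lambda}{\bf k}^{i+\lambda-\mu},\label{R}\\
\Lm^{0,0}_{0,0}=\Lm^{1,1}_{1,1}=1,\quad \Lm^{0,1}_{0,1}=-q{\bf k},\quad
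\Lm^{1,0}_{1,0}={\bf k},\quad \Lm^{0,1}_{1,0}={\bf a}^-,\quad
\Lm^{1,0}_{0,1}={\bf a}^+ .\label{L}
\end{gather}
The remaining entries of $\Lm$ are zero.

\subsection{Reduction by trace and boundary vectors}
The boundary vectors \cite{KS} are
$\ket{\chi_s}=\sum_{m\ge0}\ket{sm}/(q^{s^2})_m$ and
$\langle\chi_s|=\sum_{m\ge0}\langle sm|/(q^{s^2})_m$ for $s=1,2$.
Comparing coefficients gives
\begin{equation}\label{chi}
{\bf a}^+\ket{\chi_1}=(1-{\bf k})\ket{\chi_1},\quad
{\bf a}^-\ket{\chi_1}=(1+q{\bf k})\ket{\chi_1},\quad
{\bf a}^+\ket{\chi_2}={\bf a}^-\ket{\chi_2}.
\end{equation}
The same relations hold for $\langle\chi_s|$ with ${\bf a}^+$ and ${\bf a}^-$
interchanged. Let $\natural$ stand for $\tr$ or for one of the four pairs
$(s,t)$. Accordingly set
\[
\langle\mathcal O\rangle=\mathrm{Tr}(z^{\bf h}\mathcal O)\qquad\text{or}\qquad
\langle\mathcal O\rangle=\langle\chi_s|z^{{\bf h}/s}\mathcal O\ket{\chi_t},
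\]
regarded as a formal power series in $z$.

The space $\W=W^{(\epsilon_1)}\ot\cdots\ot W^{(\epsilon_n)}$ has the basis of
\emph{states} $\ket{\bf m}=\ket{m_1}\ot\cdots\ot\ket{m_n}$. We say that the site
$k$ carries $m_k$ particles, and call it \emph{bosonic} if $\epsilon_k=0$ and
\emph{fermionic} if $\epsilon_k=1$. Put $|{\bf m}|=\sum m_k$, and let
$\be_1,\ldots,\be_n$ be the standard basis of $\Z^n$. The solutions of the
Yang-Baxter equation in \cite[Section 2.5]{KOS} are, up to normalization,
\[
S^\natural(z)\,\ket{\bf i}\ot\ket{\bf j}=\sum_{{\bf a},{\bf b}}
\bigl\langle\Sm^{{\bf a},{\bf b}}_{{\bf i},{\bf j}}\bigr\rangle\,
\ket{\bf a}\ot\ket{\bf b},\qquad
\Sm^{{\bf a},{\bf b}}_{{\bf i},{\bf j}}=
\Sm^{(\epsilon_1)\,a_1,b_1}_{\phantom{(\epsilon_1)}\,i_1,j_1}\cdots
\Sm^{(\epsilon_n)\,a_n,b_n}_{\phantom{(\epsilon_n)}\,i_n,j_n}.
\]
Only terms with ${\bf a}+{\bf b}={\bf i}+{\bf j}$ occur. We use the gauge
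\[
\tilde S^\natural(z)=(K\ot1)S^\natural(z)(1\ot K^{-1}),\qquad
K\ket{\bf m}=p^{-|{\bf m}|}\ket{\bf m}.
\]

\subsection{Earlier results}\label{ss:known}
For constant $\epsilon$ the solutions were identified with $R$ matrices of
quantum affine algebras in \cite{BS,KS,KO1,KO2}; see the list in
\cite[Section 2.8]{KOS}. For $\natural=\tr$, Kwon and Yu \cite{KY} extended the
result of \cite{KOS} to all $\epsilon$ with $n\ge4$, by proving irreducibility
for two factors and generic parameters. H.~Zhang \cite{Zh} obtained cyclicity
and simplicity conditions for products of fundamental modules of the quantum
affine superalgebra of $\mathfrak{gl}(M|N)$. These overlap with the trace case
of Theorem \ref{th:multi}. For super Yangians see \cite{FLZ}.

Generalized quantum groups of types $C$ and $D$, and their representations,
were introduced by Machida \cite{Ma}. Kwon, Lee and Okado \cite{KLO1,KLO2}
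studied $q$-oscillator modules of the orthosymplectic affine types. They
obtained normalized $R$ matrices, spectral decompositions and a fusion
construction. They take $n\ge4$ and $q$ an indeterminate, and work mainly with
alternating sequences and their constant subsequences. Their argument uses a
quasi $R$ matrix, classical super duality and the method of \cite{KKKO}.

Where a spectral decomposition is known from these works, the set of poles
given below can be read off from it. To our knowledge, the identification of
$S^{s,t}(z)$ for arbitrary $\epsilon$ is new, as are the statements at all $z$
and for any number of factors in this generality. Irreducibility over the Borel
subalgebra is known for finite-dimensional modules of ordinary quantum affine
algebras \cite{BT,Bo}.

\section{Generalized quantum groups and their modules}\label{sec:alg}

\subsection{Hopf algebra $\U$ and representation $\pi_x$}
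Put $q_k=q$ for a bosonic site and $q_k=-q^{-1}=p^2$ for a fermionic one. Define
\[
\psi^+_k\ket{\bf m}=\ket{{\bf m}+\be_k},\quad
\psi^-_k\ket{\bf m}=[m_k]\ket{{\bf m}-\be_k},\quad
\omega_k\ket{\bf m}=p^{-1}q_k^{m_k}\ket{\bf m},
\]
where a symbol that is not a state means zero. The set of nodes is
$I=\Z/n\Z$ for $\natural=\tr$ and $I=\{0,\ldots,n\}$ for $\natural=(s,t)$. For
$x\in\C^\times$ we attach the following data to the nodes.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c}
\text{node }i&\alpha_i&\pi_x(e_i)&\pi_x(f_i)&r_i\\ \hline
0<i<n&\be_{i+1}-\be_i&\psi^-_i\psi^+_{i+1}&\psi^+_i\psi^-_{i+1}&q\\
0\ \ (\natural=\tr)&\be_1-\be_n&x\psi^-_n\psi^+_1&x^{-1}\psi^+_n\psi^-_1&q\\
0\ \ (s=1)&\be_1&x\psi^+_1&x^{-1}\psi^-_1&p\\
0\ \ (s=2,\ \epsilon_1=0)&2\be_1&x(\psi^+_1)^2&x^{-1}[2]^{-2}(\psi^-_1)^2&q^2\\
0\ \ (s=2,\ \epsilon_1=1)&\be_1+\be_2&x\psi^+_1\psi^+_2&x^{-1}\psi^-_1\psi^-_2&q\\
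n\ \ (t=1)&-\be_n&\psi^-_n&\psi^+_n&p\\
n\ \ (t=2,\ \epsilon_n=0)&-2\be_n&[2]^{-2}(\psi^-_n)^2&(\psi^+_n)^2&q^2\\
n\ \ (t=2,\ \epsilon_n=1)&-\be_{n-1}-\be_n&\psi^-_{n-1}\psi^-_n&
\psi^+_{n-1}\psi^+_n&q
\end{array}
\]
A row involving two sites requires $n\ge2$. Subject to this, $\epsilon$ and
$\natural$ are arbitrary, except that we always exclude the three cases
\begin{equation}\label{excl}
\natural=\tr\ \text{ with }\ \epsilon=(0,1),\,(1,0);\qquad
\natural=(2,2)\ \text{ with }\ \epsilon=(1,1).
\end{equation}
Write $\alpha_i=\sum_k\alpha_{i,k}\be_k$, and set
$D_{ij}=\prod_kq_k^{\alpha_{i,k}\alpha_{j,k}}$ and
$\pi_x(k_i)=\prod_k\omega_k^{\alpha_{i,k}}$.

Let $\U=\U^\natural(\epsilon)$ be the $\C$-algebra generated by $e_i,f_i$ and
commuting invertible elements $k_i$ $(i\in I)$, with the relations
\[
k_ie_j=D_{ij}e_jk_i,\qquad k_if_j=D_{ij}^{-1}f_jk_i,\qquad
[e_i,f_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{r_i-r_i^{-1}} .
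\]
It is a Hopf algebra with
\[
\Delta k_i=k_i\ot k_i,\qquad \Delta e_i=1\ot e_i+e_i\ot k_i,\qquad
\Delta f_i=f_i\ot1+k_i^{-1}\ot f_i .
\]
We write $\Delta'$ for the opposite coproduct, and $\B$ for the Borel subalgebra
generated by the $e_i$ and $k_i^{\pm1}$. For $\natural=\tr$ and $(1,1)$ these
are the algebras $\U_A$ and $\U_B$ of \cite{KOS}, with the same $\pi_x$.

The map $\pi_x$ is a representation in the other cases too. For $i\neq j$,
either $e_i$ and $f_j$ use the same $\psi^\pm_k$ on each common site, or both of
their products contain $(\psi_k^\pm)^2=0$ on a fermionic site. The relation for
$[e_i,f_i]$ with $r_i=q^2$ is the identity $[m+2][m+1]-[m][m-1]=[2][2m+1]$. For
a fermionic end site with $s=2$ or $t=2$, it follows from the node $1$ or $n-1$
by exchanging $\ket0$ and $\ket1$ on that site.

For $\natural=(s,t)$ we shall use the following \emph{mirror}. Take adjoints
with respect to the form $(\ket{\bf m},\ket{{\bf m}'})=
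\delta_{{\bf m},{\bf m}'}\prod_k[m_k]!$, for which $\psi^+_k$ and $\psi_k^-$ are
adjoint, and then reverse the order of the sites. This reverses $\epsilon$ and
products of operators, and exchanges $s$ and $t$. It sends $e_i$ to a nonzero
multiple of $e_{n-i}$, and $k_i$ to $k_{n-i}^{-1}$.

\subsection{Basic modules}
The following subspaces $M\subset\W$ are called \emph{basic modules}, and are
written $M(x)$ when $\U$ acts by $\pi_x$. Each has a \emph{vacuum} $v_M$.
\begin{itemize}
\item For $\natural=\tr$: the span $\W_l$ of the states with $|{\bf m}|=l$,
where $l\ge1$, and $l<n$ if $\epsilon=(1^n)$. The vacuum is $\ket{l\be_o}$ for a
fixed bosonic site $o$. If there is no such site, it is
$\ket{\be_{n-l+1}+\cdots+\be_n}$.
\item For $\natural=(1,1),(1,2),(2,1)$: the space $\W$, with vacuum
$\ket{\bf0}$.
\item For $\natural=(2,2)$: the even part $\W^+$, with vacuum $\ket{\bf0}$, and
the odd part $\W^-$, with vacuum $\ket{\be_o}$. Here $o$ is a fixed site, chosen
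fermionic if possible.
\end{itemize}
Apart from trivial one-dimensional modules, $\W$ is the direct sum of the basic
modules. We give $\ket{\bf m}$ the \emph{weight} ${\bf m}$. Thus tensor products
are $\Z^n$-graded with finite-dimensional weight spaces, and $e_i$ has weight
$\alpha_i$.

\begin{lemma}\label{le:basic}
Let $M$ be a basic module.
\begin{enumerate}
\item[(i)] Any state of $M$ is carried to a nonzero multiple of any other by a
product of $e_i$'s. Hence $M$ has no proper nonzero graded $\B$-submodule, and a
homogeneous operator on $M$ commuting with all $e_i$ is a scalar.
\item[(ii)] Let $\mathcal E$ be $\{e_1,\ldots,e_{n-1}\}$ for $\natural=\tr$,
$\{f_0,\ldots,f_{n-1}\}$ for $\natural=(1,2)$, and $\{e_1,\ldots,e_n\}$
otherwise. At most one state of $M$ is annihilated by $\mathcal E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\natural=\tr$, the $e_i$ move particles forward around a circle. If
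there is a bosonic site, all particles can be gathered there, nearest first, and
then sent to any positions, farthest first. If there is none, every state leads
to $\ket{\be_{n-l+1}+\cdots+\be_n}$ and is reached from
$\ket{\be_1+\cdots+\be_l}$. A block of $l<n$ particles can be moved around the
circle, which connects these two states.

Let $\natural=(s,t)$. The rightmost $t$ particles of a state can be moved to the
right end and removed by $e_n$, leaving the others in place. So every state
leads to $\ket{\bf0}$ or, if $t=2$, possibly to $\ket{\be_n}$. In the latter
case apply $e_0$, which does not vanish by \eqref{excl}, and remove two
particles. The result is $\ket{\bf0}$ for $s=1$ and $\ket{\be_1}$ for $s=2$.
Thus every state leads to $\ket{\bf0}$, or to $\ket{\be_1}$ if $M=\W^-$. By the
mirror, every state is reached from $\ket{\bf0}$, or from $\ket{\be_n}$ if
$M=\W^-$. Finally $\ket{\be_1}$ leads to $\ket{\be_n}$.

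A nonzero homogeneous operator commuting with the $e_i$ is therefore bijective.
The weights of $M$ lie in $\Z_{\ge0}^n$, so the operator has weight zero. It is
then diagonal, and hence a scalar.

(ii) For $\natural=\tr$, let $k$ be the first occupied site of such a state. All
later sites are fermionic and occupied, and $m_k+n-k=l$. These conditions
determine the state. For $t=1$ the moves in (i) leave only $\ket{\bf0}$, and for
$\natural=(2,2)$ they leave only $\ket{\bf0}$ and $\ket{\be_n}$. For
$\natural=(1,2)$ the leftmost particle can be moved or removed by some $f_i$,
which leaves only $\ket{\bf0}$.
\end{proof}

From now on $X$ denotes a tensor product of basic modules, and $v$ its vacuum:
\begin{equation}\label{X}
X=M_1(x_1)\ot\cdots\ot M_N(x_N),\qquad v=v_{M_1}\ot\cdots\ot v_{M_N}.
\end{equation}
By the choice of the vacua, $v$ spans its weight space.

\begin{lemma}\label{le:gr}
{\rm(i)} The joint eigenspace of the $k_i$ containing $v$ is $\C v$. In
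particular, a $\B$-submodule that has a vector with nonzero $v$-component
contains $v$.

{\rm(ii)} A nonzero graded $\B$-submodule of $X$ with no proper nonzero graded
submodule is irreducible.
\end{lemma}

\begin{proof}
Let $\gamma$ be the difference of two weights with the same eigenvalues. The
nodes $0<i<n$ show that $q_k^{\gamma_k}$ does not depend on $k$, so
$\gamma_k=(-1)^{\epsilon_k}c$ for some $c$. For $\natural=(s,t)$ the node $0$
gives $c=0$. Every submodule is then graded, and both claims follow.

Let $\natural=\tr$. Then $\sum\gamma_k=0$, so $c\neq0$ requires equally many
bosonic and fermionic sites, and at least two of each by \eqref{excl}. The
weight of $v$ then vanishes on sites of both kinds, and adding $\gamma$ produces
a negative entry. This proves (i). For (ii), note that $X$ is
finite-dimensional. The leading terms of the vectors of a submodule, for the
lexicographic order on weights, span a graded submodule of the same dimension.
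\end{proof}

\section{Main result: $S^\natural(z)$ as quantum $R$ matrix, and
irreducibility}\label{sec:main}

For basic modules $M_1,M_2$, the operator $\tilde S^\natural(z)$ preserves
$M_1\ot M_2$. Let $R(z)$ be its restriction, multiplied by the scalar series for
which it fixes $v_{M_1}\ot v_{M_2}$. This scalar is computed in Section
\ref{sec:II}. Put $d=n$ if $\epsilon=(1^n)$ and $d=\infty$ otherwise. Define
$\Pol=\Pol(M_1,M_2)$ by the following table, where $r$ is an integer, and
$M_1=\W_l$, $M_2=\W_m$ for $\natural=\tr$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\natural&\text{elements $z$ of }\Pol&\text{range}\\ \hline
\tr,\text{ no bosonic site}&z=q^{-|l-m|-2r}&1\le r\le\min(l,m,n-l,n-m)\\
\tr,\text{ one bosonic site}&z=q^{l+m+2-2r}&1\le r\le\min(l,m,n-1)\\
\tr,\text{ two or more}&z=q^{l+m+2-2r}&1\le r\le\min(l,m)\\
(1,1)&z=-q^{-r}&1\le r\le d\\
(2,1)&z=-q^{1-2r}&1\le r\le d\\
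(1,2)&z^2=-q^{1-2r}&1\le r\le d\\
(2,2),\ M_1=M_2&z=q^{2-2r}&2\le r\le d,\ r\text{ even}\\
(2,2),\ M_1\ne M_2&z=q^{2-2r}&2\le r\le d,\ r\text{ odd}
\end{array}
\]
There is one amendment. If $\epsilon=(0^n)$ and $M_1=M_2=\W^-$, the element
$q^{-2}$ is replaced by $q^2$ for $n\ge2$, and is deleted for $n=1$. In every
case $\Pol(M_1,M_2)=\Pol(M_2,M_1)$ and $\Pol\cap\Pol^{-1}=\emptyset$.

\begin{theorem}\label{th:main}
Let $M_1,M_2$ be basic modules of $\U^\natural(\epsilon)$.
\begin{enumerate}
\item[(i)] The entries of $R(z)$ are rational in $z$. The set of its poles in
$\C^\times$ is $\Pol(M_1,M_2)$, and all of them are simple.
\item[(ii)] For all $x,y\in\C^\times$, the linear operators $R$ on
$M_1(x)\ot M_2(y)$ such that
\begin{equation}\label{int}
\Delta'(g)R=R\,\Delta(g)
\end{equation}
for all $g\in\B$ form a one-dimensional space. It is spanned by $R(x/y)$ if
$x/y\notin\Pol$, and by the residue of $R(z)$ at $x/y$ otherwise. These
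operators satisfy \eqref{int} for all $g\in\U$.
\item[(iii)] If $x/y\in\Pol\cup\Pol^{-1}$, then $M_1(x)\ot M_2(y)$ has exactly
one proper nonzero $\B$-submodule, and it is a $\U$-submodule.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:multi}
Let $X$ and $v$ be as in \eqref{X}, with $N\ge1$ and
$x_1,\ldots,x_N\in\C^\times$ arbitrary. The following hold both over $\B$ and
over $\U$.
\begin{enumerate}
\item[(i)] $v$ generates $X$ if and only if $x_i/x_j\notin\Pol(M_i,M_j)$ for all
$i<j$.
\item[(ii)] Every nonzero submodule of $X$ contains $v$ if and only if
$x_j/x_i\notin\Pol(M_i,M_j)$ for all $i<j$.
\item[(iii)] $X$ is irreducible if and only if $x_i/x_j\notin\Pol(M_i,M_j)$ for
all $i\neq j$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{th:multi} is false in the cases \eqref{excl}. In the third case the
nodes $0$ and $2$ act trivially on $\W^-$. So $\W^-(x)\ot\W^-(y)$ is the tensor
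square of a two-dimensional $U_{-q^{-1}}(sl_2)$-module, and is reducible for all
$x,y$.

In the first two cases $\dim\W_l=2$, and the $k_i$ are multiples of the parity
operator $\Pi$ of the fermionic site. On $X$ the operators
$e_0,e_1,\Pi f_0,\Pi f_1$ are linear in the Jordan-Wigner fermions. Together
with $\Pi$ they generate an algebra of dimension at most $32$. Hence $X$, of
dimension $2^N$, is reducible for all parameters when $N\ge3$. The generic
identification of $S^{\tr}(z)$ for $\epsilon=(1,0)$ is contained in \cite{KOS}.
\end{remark}

The proof has four Parts. Part I shows that $\tilde S^\natural(z)$ satisfies
\eqref{int}. Part II finds the poles and the value at $z=1$. Part III shows that
the $R$ matrices preserve a class of submodules, and Part IV deduces the two
theorems.

\section{Proof Part I: Commutativity with $\U$}\label{sec:I}

\begin{proposition}\label{pr:com}
The series $\tilde S^\natural(x/y)$ satisfies \eqref{int} on $\W(x)\ot\W(y)$
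for all $g\in\U$.
\end{proposition}

\begin{proof}
For $\natural=\tr$ and $(1,1)$, and any $\epsilon$, this is
\cite[Theorem 5.1]{KOS}. Coefficientwise it is an identity of rational functions
of $q^{1/2}$ with poles only at $0$ and roots of unity, so it holds for our $q$.
We deduce the other cases from the case $(1,1)$. The condition \eqref{excl}
plays no role here. The relation for $k_i$ follows from
${\bf a}+{\bf b}={\bf i}+{\bf j}$. We say that an operator \emph{respects the
node $i$} if it satisfies \eqref{int} for $e_i$ and $f_i$.

\emph{Step 1.} Let $\mathscr T$ be the product of the $n$ operators on
$\W\ot\W\ot F$, with the gauge included, so that the entries at each site are
multiplied by $p^{j-a}$. Then
\[
\tilde S^{1,1}(z)=\sum_{c,c'\ge0}\frac{z^c}{(q)_c(q)_{c'}}
\langle c|\mathscr T\ket{c'} .
\]
Introduce two degrees: the power of $x$, and the power of $x$ minus the change
in the particle number of the first factor. The term above has degrees $(c,c')$.
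The generators of the nodes $0<i<n$ have degrees $(0,0)$. Those of the node $n$
have first degree $0$, and those of the node $0$ have second degree $0$.

Separating \eqref{int} by degrees, we see that each
$\langle c|\mathscr T\ket{c'}$ respects the nodes $0<i<n$, each
$\langle c|\mathscr T\ket{\chi_1}$ respects the node $n$ for $t=1$, and each
$\langle\chi_1|z^{\bf h}\mathscr T\ket{c'}$ respects the node $0$ for $s=1$.
Only the end nodes with $s=2$ or $t=2$ remain.

\emph{Step 2: a fermionic end site.} In our gauge both $\Lm^{0,1}_{0,1}$ and
$\Lm^{1,0}_{1,0}$ become $p^{-1}{\bf k}$, and the other entries of \eqref{L} are
unchanged. Call this operator $\tilde\Lm$. Define $\sigma_x\ket0=x\ket1$ and
$\sigma_x\ket1=\ket0$. By \eqref{chi},
\[
{\bf a}^+\ket{\chi_2}={\bf a}^-\ket{\chi_2},\qquad
y\,\langle\chi_2|z^{{\bf h}/2}{\bf a}^+=x\,\langle\chi_2|z^{{\bf h}/2}{\bf a}^-
\qquad(z=x/y).
\]
These say that $\tilde\Lm\ket{\chi_2}$ commutes with $\sigma_1\ot\sigma_1$, and
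that $\langle\chi_2|z^{{\bf h}/2}\tilde\Lm$ commutes with $\sigma_x\ot\sigma_y$.
Conjugation by $\sigma_1$ on the site $n$ turns $e_{n-1},f_{n-1},k_{n-1}$ into
$e_n,f_n,k_n$. Conjugation by $\sigma_x$ on the site $1$ turns $e_1,f_1,k_1$
into the images of $e_0,f_0,k_0$ under $\pi_x$. Hence these end nodes are
respected.

\emph{Step 3: a bosonic end site.} Let $t=2$ and $\epsilon_n=0$. Append a
fermionic site $n+1$, and mark the objects of the longer sequence by primes. By
Steps 1 and 2, the operator $\tilde S'$ respects its nodes $n$ and $n+1$. It
preserves the subspace $\W\ot\W$ where the new site is empty in both factors,
and restricts there to $\tilde S^{s,2}$ because $\Lm^{0,0}_{0,0}=1$.

On this subspace
\[
\Delta(e'_{n+1}e'_n)=1\ot(\psi_n^-)^2+(\psi_n^-)^2\ot\omega_n^{-2},\qquad
\Delta(f'_nf'_{n+1})=(\psi_n^+)^2\ot1+\omega_n^2\ot(\psi_n^+)^2 .
\]
Indeed, each cross term applies $\psi^-_{n+1}$ to an empty site. The right hand
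sides are $[2]^2\Delta(e_n)$ and $\Delta(f_n)$, and the same holds for
$\Delta'$. So the node $n$ is respected. For $s=2$ and $\epsilon_1=0$, put a
fermionic site in front. The products $e'_1e'_0$ and $f'_0f'_1$ then give $e_0$
and $[2]^2f_0$ in the same way.
\end{proof}

\section{Proof Part II: Poles and the value at $z=1$}\label{sec:II}

\begin{lemma}\label{le:mono}
The operator $\Sm^{{\bf a},{\bf b}}_{{\bf i},{\bf j}}$ is a linear combination
of monomials $({\bf a}^\pm)^u{\bf k}^r$ with
\[
\pm u=|{\bf j}|-|{\bf b}|,\qquad
r\in\bigl||{\bf i}|-|{\bf b}|\bigr|+2\Z_{\ge0},\qquad
u+r\le|{\bf i}|+|{\bf j}| .
\]
If $\epsilon=(1^n)$, then also $u+r\le\#\{k\mid i_k\neq j_k\}$. The coefficient
of the monomial with $r=0$ is $\delta_{{\bf a},{\bf j}}\delta_{{\bf b},{\bf i}}$.
\end{lemma}

\begin{proof}
By \eqref{osc} it suffices to treat one site. For $\Lm$ the claims are visible
in \eqref{L}. Each term of \eqref{R} has degree $i+j$ in the generators. Its
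exponent of ${\bf k}$ is $i-b+2\lambda$, where $\lambda\ge\max(0,b-i)$. This
exponent vanishes only for $\lambda=0$ and $\mu=b=i$, and the coefficient is
then $1$.
\end{proof}

We also need some diagonal entries. By \eqref{R} and \eqref{L},
\begin{equation}\label{diag}
\Sm^{{\bf i},{\bf j}}_{{\bf i},{\bf j}}\in\C^\times\,
{\bf k}^{\sum_k|i_k-j_k|}\qquad
\text{if }i_kj_k=0\text{ on all bosonic sites.}
\end{equation}
Let $P$ denote the transposition of two tensor factors.

\begin{proposition}\label{pr:poles}
Theorem \ref{th:main}\,{\rm(i)} holds. If $M_1=M_2$, then $R(1)=P$.
\end{proposition}

\begin{proof}
Put $g_r=\langle{\bf k}^r\rangle$. The gauge multiplies the entries by nonzero
constants and fixes $P$, so it can be ignored.

\emph{(a) The trace.} Here $g_r=(1-q^rz)^{-1}$. By Lemma \ref{le:mono}, each
entry on $\W_l\ot\W_m$ is a combination of $g_{|l-m|},g_{|l-m|+2},\ldots,
g_{l+m}$. For $l=m$ the coefficient of $g_0$ is the corresponding entry of $P$.
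Comparing residues at $z=1$ gives $R(1)=P$.

Suppose there is no bosonic site. The number $\#\{k\mid i_k\ne j_k\}$ takes the
values $|l-m|,|l-m|+2,\ldots,\min(l+m,2n-l-m)$. By Lemma \ref{le:mono} only
these $g_r$ occur, and by \eqref{diag} each of them occurs. The vacuum entry is
a nonzero multiple of $g_{|l-m|}$. This gives $\Pol$.

Suppose there is a bosonic site. The vacuum entry is
$z^m(q^{l-m+2}z^{-1};q^2)_m/(q^{l-m}z;q^2)_{m+1}$ by \cite[Section 2.6]{KOS}.
After cancellation it is a nonzero multiple of
\[
\varphi_{l,m}(z)=\prod_{r=1}^{\min(l,m)}(z-q^{|l-m|+2r})\Big/
\prod_{r=0}^{\min(l,m)}(1-q^{|l-m|+2r}z).
\]
So the poles of $R(z)$ are simple and lie among the zeros of $\varphi_{l,m}$.
With two bosonic sites, \eqref{diag} provides the entry $g_{l+m}/\varphi_{l,m}$
up to a constant, and all the zeros are poles.

With exactly one bosonic site, put $h=\min(l,m,n-1)$. Take
${\bf a}={\bf i}$ and ${\bf b}={\bf j}$, both occupying the same $h$ fermionic
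sites, with the other particles on the bosonic site. This entry is a nonzero
multiple of $\varphi_{l-h,m-h}/\varphi_{l,m}$, which has a pole at each point of
$\Pol$. For the converse we use the spectral decomposition of
\cite[Section 6.2]{KOS}. For $\epsilon=(1^{n-1},0)$ and generic $q$ it states
\[
PR(z)=\sum_{k=0}^{h}\Bigl(\prod_{r=1}^k
\frac{1-q^{l+m+2-2r}z}{z-q^{l+m+2-2r}}\Bigr)Q_k ,
\]
with $Q_k$ independent of $z$. Thus all entries of $S^{\tr}(z)$ vanish at the
zeros of $\varphi_{l,m}$ outside $\Pol$. This vanishing is an identity in $q$,
so it holds for our $q$. By the cyclicity of the trace, moving the bosonic site
only multiplies entries by powers of $z$.

\emph{(b) Boundary vectors.} The following reduction is standard; compare
\cite{KS,KP}. If $t=1$, then \eqref{chi} lets us replace $({\bf a}^\pm)^u$,
acting on $\ket{\chi_1}$, by a polynomial in ${\bf k}$ of degree $u$ with
constant term $1$. If $s=1$, the same can be done on the left, at the cost of a
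factor $z^{\pm u}$. If $\natural=(2,2)$, only even $u$ contribute. Then
$({\bf a}^\pm)^2\ket{\chi_2}={\bf a}^\pm{\bf a}^\mp\ket{\chi_2}$ gives such a
polynomial, which is even.

Hence every entry has the form $\sum_{r\le d}c_r(z)g_r$, a finite sum with
Laurent polynomials $c_r$, and
$c_0(1)=\delta_{{\bf a},{\bf j}}\delta_{{\bf b},{\bf i}}$. For $\natural=(2,2)$
only $r\equiv|{\bf i}|+|{\bf j}|\pmod 2$ occur.

The series $\Phi_{a,b}(z)=\sum_cz^c(a;b)_c/(b;b)_c$ satisfies
$(1-z)\Phi_{a,b}(z)=(1-az)\Phi_{a,b}(bz)$. The definition of the boundary
vectors therefore gives
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
(1,1)&g_r=\Phi_{-q,q}(q^rz)&g_{r+1}/g_r=(1-q^rz)/(1+q^{r+1}z)\\
(2,1)&g_r=\Phi_{-q,q^2}(q^{2r}z)&g_{r+1}/g_r=(1-q^{2r}z)/(1+q^{2r+1}z)\\
(1,2)&g_r=\Phi_{-q,q^2}(q^{2r}z^2)&g_{r+1}/g_r=(1-q^{2r}z^2)/(1+q^{2r+1}z^2)\\
(2,2)&g_r=\Phi_{q^2,q^4}(q^{2r}z)&g_{r+2}/g_r=(1-q^{2r}z)/(1-q^{2r+2}z).
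\end{array}
\]
For $M_1=M_2$, every ratio $g_r/g_0$ with $r>0$ that occurs vanishes at $z=1$.
So $R(1)=P$.

Outside the amended case, the vacuum entry is $g_0$, or a nonzero multiple of
$g_1$ on $\W^\pm\ot\W^\mp$. The ratios above show that the poles are simple and
lie in $\Pol$. Every allowed $g_r$ is, up to a constant, an entry \eqref{diag}
in which ${\bf i}$ and ${\bf j}$ have disjoint supports. So every point of
$\Pol$ is a pole.

In the amended case $\Rm^{1,1}_{1,1}=1-(1+q^2){\bf k}^2$, so the vacuum entry is
$g_0\,(z-q^2)/(1-q^2z)$. The possible poles are then $q^2$ and $q^{2-2r}$ with
$r\ge4$ even, all simple. For $n\ge2$ they all occur, again by \eqref{diag}.

For $n=1$, the entry $\Rm^{r-1,1}_{r-1,1}$ is a combination of ${\bf k}^{r-2}$
and ${\bf k}^r$. The second coefficient is $-q^{2-r}(1-q^{2r})/(1-q^2)\ne0$,
which gives the pole $q^{2-2r}$. Moreover,
\begin{align*}
\Delta(e_0)\ket a\ot\ket b&=y\ket a\ot\ket{b+2}-xq^{2b+1}\ket{a+2}\ot\ket b,\\
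\Delta(f_1)\ket a\ot\ket b&=-q^{2a+1}\ket a\ot\ket{b+2}+\ket{a+2}\ot\ket b
\end{align*}
are linearly independent when $x/y=q^2$. So the vacuum generates $\W^-\ot\W^-$
at that point. The residue there satisfies \eqref{int} and kills the vacuum,
hence it is zero.
\end{proof}

Define $\rr:M_1(x)\ot M_2(y)\to M_2(y)\ot M_1(x)$ to be $PR(x/y)$ if
$x/y\notin\Pol$, and the residue of $PR(z)$ at $x/y$ otherwise. By Propositions
\ref{pr:com} and \ref{pr:poles}, it is a nonzero weight-preserving
$\U$-homomorphism. It sends the vacuum to the vacuum in the first case and to
zero in the second. It is the identity if $M_1(x)=M_2(y)$.

\section{Proof Part III: Submodules preserved by $R$ matrices}\label{sec:III}

\subsection{A lemma on basic modules}

\begin{lemma}\label{le:noA}
Let $M=M(1)$ be a basic module and $i\in I$. There is no operator $A$ on $M$ of
weight $-\alpha_i$ such that $[A,e_j]=\delta_{ij}k_i$ for all $j\in I$.
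\end{lemma}

\begin{proof}
Suppose $A$ exists. Then $A'=A+(r_i-r_i^{-1})f_i$ satisfies
$[A',e_j]=\delta_{ij}k_i^{-1}$. So the statement is invariant under the mirror.

A \emph{string} is the set of all states of $M$ with weights in a given coset of
$\Z\alpha_i$. Its span is stable under $A$, $e_i$ and $k_i$. If a string has $h$
elements, the trace of $[A,e_i]=k_i$ on it gives
$1+D_{ii}+\cdots+D_{ii}^{h-1}=0$. Since
$D_{ii}\in\{q,-q^{-1},q^{\pm2},q^4,-1\}$, this forces $D_{ii}=-1$ and $h>1$. Two
cases remain.

\emph{Case 1: $D_{ii}=-1$ and no string has a single element.} Here $\alpha_i$
involves one bosonic and one fermionic site. We first find a state $u$ and a
node $j\ne i$ with
\begin{equation}\label{uj}
f_iu=0,\qquad e_ju\neq0,\qquad D_{ij}^2\neq1 .
\end{equation}
Let $\natural=\tr$ and $M=\W_l$. Then $n\ge3$ by \eqref{excl}. Also $l\ge2$,
since otherwise $\ket{\be_{i+2}}$ alone forms a string. If $\epsilon_i=0$, take
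$u=\ket{\be_{i-1}+(l-1)\be_i}$ and $j=i-1$. If $\epsilon_i=1$, take
$u=\ket{\be_i+(l-1)\be_{i+1}}$ and $j=i+1$. In both cases $D_{ij}=q^{-1}$.

Let $\natural=(s,t)$. A state forms a string by itself if the two sites are
empty (for $0<i<n$), or if the fermionic one is occupied and the bosonic one is
empty (for $i=0,n$). Such a state exists in $M$ unless $\natural=(2,2)$ and
$n=2$. By the mirror we may then assume $\epsilon=(0,1)$, so that $i\in\{1,2\}$.
Take a state $u\in M$ with $m_2=i-1$, and $j=0$. Then $D_{ij}=q^{-2}$.

Now let $k_iu=\lambda u$. As $f_iu=0$, there is no state of the weight of $Au$.
So $Au=A'u=0$, and we get
\begin{alignat*}{2}
Ae_ie_ju&=D_{ij}\lambda\,e_ju,&\qquad Ae_je_iu&=\lambda\,e_ju,\\
A'e_ie_ju&=D_{ij}^{-1}\lambda^{-1}e_ju,&\qquad A'e_je_iu&=\lambda^{-1}e_ju .
\end{alignat*}
The vectors $e_ie_ju$ and $e_je_iu$ lie in one weight space, which is a line.
Their ratio equals both $D_{ij}$ and $D_{ij}^{-1}$. This contradicts \eqref{uj}.

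\emph{Case 2: the strings are infinite.} By the mirror we may assume $i=0$,
$\epsilon_1=0$ and $e_0=(\psi_1^+)^s$. Solving $[A,e_0]=k_0$ recursively gives
\[
A\ket{\bf m}=\gamma(m_1)\ket{{\bf m}-s\be_1},\qquad
\gamma(m)=p^{-s}\,\frac{q^{sm}-q^{s\bar m}}{q^{s^2}-1},
\]
where $\bar m\in\{0,s-1\}$ is the residue of $m$ modulo $s$.

Put $\tau=1$ if $n\ge2$, and $\tau=t$ if $n=1$. Let $m$ be large and of a fixed
parity, which is odd if $\tau=1$. There are a state of $M$ with $m_1=m$ and a
node $j\ne0$ such that $e_j$ acts on this state nontrivially and lowers $m_1$ by
$\tau$. Indeed, take $\ket{m\be_1}$ and $j=1$ when this state lies in $M$.
Otherwise $n\ge2$, and we take $\ket{m\be_1+\be_n}$, with $j=2$ if
$\epsilon=(0,1)$ and $j=1$ if not. The relation $[A,e_j]=0$ then reads
\[
\gamma(m-\tau)\prod_{a=0}^{\tau-1}[m-a]=\gamma(m)\prod_{a=0}^{\tau-1}[m-s-a].
\]
It holds for infinitely many $m$, so it is an identity of Laurent polynomials in
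$q^m$. The lowest coefficients give $\overline{m-\tau}=\bar m+\tau$. This is
impossible, because $\bar m+\tau\ge s$.
\end{proof}

\subsection{Rigid submodules}
Call a graded $\B$-submodule $Y\subset X$ \emph{rigid} if every
weight-preserving $\B$-homomorphism $Y\to X/Y$ is zero. For a weight $\mu$ there
are two examples.
\begin{itemize}
\item The submodule $\B X_\mu$ is rigid, since it is generated in a weight that
does not occur in the quotient.
\item The largest graded submodule $Y$ with $Y_\mu=0$ is rigid. Indeed, the
preimage in $X$ of the image of a homomorphism also has no vector of weight
$\mu$, so it equals $Y$.
\end{itemize}
For a basic module $M(y)$, let
\[
\rho_X:X\ot M(y)\longrightarrow M(y)\ot X
\]
be the composite of the $N$ maps $\rr$ that carry $M(y)$ to the left.

\begin{proposition}\label{pr:key}
If $Y\subset X$ is rigid, then $\rho_X(Y\ot M)\subset M\ot Y$.
\end{proposition}

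\begin{proof}
Let $w$ be a formal variable and let the index $0$ refer to $M=M(w^{-1})$. Put
\[
T(w)=\tilde S^\natural_{1,0}(x_1w)\cdots\tilde S^\natural_{N,0}(x_Nw)
\quad\text{on }X\ot M .
\]
By Proposition \ref{pr:com} it satisfies \eqref{int}. It is enough to show that
$T(w)$ preserves $Y\ot M$. For then so does the rational function
$R_{1,0}(x_1w)\cdots R_{N,0}(x_Nw)$, on each weight space. Up to the
transposition of $X$ and $M$ and a scalar, $\rho_X$ is one of its Laurent
coefficients at $w=y^{-1}$.

\emph{Step 1: triangularity.} Say that a term has degree
$\beta=(\bar\beta,c)\in\Z^n\oplus\Z$ if it carries $w^c$, raises the weight in
$X$ by $\bar\beta$, and lowers that in $M$ by $\bar\beta$. The vectors
$\hat\alpha_i=(\alpha_i,\delta_{i,0})$ are linearly independent. We claim that
all degrees in $T(w)$ lie in $Q_+=\sum_i\Z_{\ge0}\hat\alpha_i$.

It suffices to look at one factor $\tilde S^\natural(z)$. Consider a term in
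which the Fock space passes through the levels $c_0,\ldots,c_n\ge0$, from left
to right. The site $k$ of the first factor gains $c_{k-1}-c_k$ particles, so
\[
\bar\beta=c_0\be_1+\sum_{0<i<n}c_i\alpha_i-c_n\be_n .
\]
For the trace, $c=c_0=c_n$. Otherwise $c_0=sc$ and $t$ divides $c_n$. The claim
is now clear except at a fermionic end site with $s=2$ or $t=2$. At the left end
we have
$(2c\be_1,c)+c_1\hat\alpha_1=c\hat\alpha_0+(c_1-c)\hat\alpha_1$, and
$c_1\ge\max(2c-1,0)\ge c$ by \eqref{L}. The right end is treated in the same
way, with $c_{n-1}$. These two corrections concern different nodes by
\eqref{excl}.

\emph{Step 2: the recursion.} Let $C$ act on $X_\mu\ot\C\ket{\bf m}$ by the
scalar $\prod_kp^{-\mu_k-Nm_k}q_k^{\mu_km_k}$. It preserves $Y\ot M$, and
\[
C(1\ot e_i)=(k_i\ot e_i)C,\qquad C(e_i\ot k_i^{-1})=(e_i\ot1)C .
\]
Write $C^{-1}T(w)=\sum_{\beta\in Q_+}w^c\,\Theta_\beta$ by degrees. The part of
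\eqref{int} for $e_i$ becomes
\begin{equation}\label{rec}
[\Theta_\beta,1\ot e_i]=(e_i\ot k_i^{-1})\Theta_{\beta-\hat\alpha_i}
-\Theta_{\beta-\hat\alpha_i}(e_i\ot k_i),
\end{equation}
where $M$ now stands for $M(1)$. Since $Y$ is a submodule, the induced maps
$\bar\Theta_\beta:Y\ot M\to(X/Y)\ot M$ also satisfy \eqref{rec}. We must show
that they all vanish.

\emph{Step 3: a term of least height.} Suppose not. Let $h$ be the least height
of a degree $\beta$ with $\bar\Theta_\beta\neq0$, the height being the sum of
the coefficients of the $\hat\alpha_i$. By \eqref{rec}, every $\bar\Theta_\beta$
of height $h$ commutes with all $1\ot e_i$. By Lemma \ref{le:basic}\,(i), it is
zero unless $\bar\beta=0$, and in that case it has the form $\phi\ot1$.

Fix such a $\beta$ with $\phi\ne0$. Then $\phi:Y\to X/Y$ preserves weights. Fix
also $i\in I$, a weight vector $u\in Y$ and a homogeneous linear form $\xi$ on
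$X/Y$. Define an operator of weight $-\alpha_i$ on $M$ by
\[
A=(\xi\ot1)\,\bar\Theta_{\beta+\hat\alpha_i}(u\ot\,\cdot\,).
\]
For $j\neq i$ the degree $\beta+\hat\alpha_i-\hat\alpha_j$ has height $h$, and
its first component $\alpha_i-\alpha_j$ is nonzero. So the corresponding
$\bar\Theta$ vanishes. Hence \eqref{rec} gives
\[
[A,e_j]=\delta_{ij}(a\,k_i^{-1}-b\,k_i),\qquad
a=\xi(e_i\phi u),\quad b=\xi(\phi e_iu).
\]
It follows that $[A-a(r_i-r_i^{-1})f_i,\,e_j]=\delta_{ij}(a-b)k_i$. Lemma
\ref{le:noA} yields $a=b$. As $i$, $u$ and $\xi$ were arbitrary, $\phi$ is a
$\B$-homomorphism. This contradicts the rigidity of $Y$.
\end{proof}

\section{Proof Part IV: Irreducibility and uniqueness}\label{sec:IV}

In this section a submodule means a $\B$-submodule unless stated otherwise. For
a subspace $Y\subset X_1\ot X_2$, let $Y^\flat$ be the smallest subspace of
$X_2$ with $Y\subset X_1\ot Y^\flat$. If $Y$ is a graded submodule, so is
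$Y^\flat$, because $1\ot e_i=\Delta(e_i)-e_i\ot k_i$. The next lemma adapts the
central step of \cite{KKKO}.

\begin{lemma}\label{le:AB}
Let $M=M(y)$ be a basic module and $X'$ a tensor product of basic modules. Put
$\rho=\rho_{X'}:X'\ot M\to M\ot X'$.
\begin{enumerate}
\item[(a)] If $Y\subset X'\ot M$ is rigid, then $\rho(Y)^\flat\ot M\subset Y$.
\item[(b)] If $Y\subset M\ot X'$ is rigid, then $\rho(Y^\flat\ot M)\subset Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\rr$ is the identity on $M\ot M$. Hence $\rho_{X'\ot M}=\rho\ot1$ and
$\rho_{M\ot X'}=1\ot\rho$. Proposition \ref{pr:key} gives
$\rho(Y)\ot M\subset M\ot Y$ in (a), and $(1\ot\rho)(Y\ot M)\subset M\ot Y$ in
(b). Apply all linear forms on $M$ to the first factor.
\end{proof}

\subsection{Proof of Theorem \ref{th:multi}}
Part (iii) follows from (i) and (ii). In these it suffices to prove sufficiency
over $\B$ and necessity over $\U$. For sufficiency we use induction on $N$,
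starting from Lemmas \ref{le:basic} and \ref{le:gr}. Below, $v'$ is the vacuum
of $X'$.

\emph{Sufficiency in} (i). Write $X=X'\ot M_N(x_N)$. The submodule $Y=\B v$ is
rigid. No factor of $\rho$ is a residue, so $\rho(v)=v_{M_N}\ot v'$. Thus the
submodule $\rho(Y)^\flat$ contains $v'$, and equals $X'$ by induction. Lemma
\ref{le:AB}\,(a) gives $Y=X$.

\emph{Sufficiency in} (ii). Write $X=M_1(x_1)\ot X'$. The largest graded
submodule $Y$ not containing $v$ is rigid. Suppose $Y\ne0$. Then
$v'\in Y^\flat$ by induction. Again no factor of $\rho$ is a residue, so Lemma
\ref{le:AB}\,(b) gives $v=\rho(v'\ot v_{M_1})\in Y$, a contradiction. Hence
$Y=0$.

Now take any submodule not containing $v$. By Lemma \ref{le:gr}\,(i), the
weight components of its vectors span a graded submodule not containing $v$. So
it is zero.

\emph{Necessity.} Let $M$ be basic, and let $\rho_k:M\ot X_k\to X_k\ot M$
$(k=1,2)$ be nonzero weight-preserving homomorphisms. Then
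$(\im\rho_1)^\flat=M$ by Lemma \ref{le:basic}\,(i), so
$(1\ot\rho_2)(\rho_1\ot1)\neq0$. Consequently, any composite of maps $\rr$ that
carries one basic factor to the right is nonzero.

Let $i<j$. If $x_i/x_j\in\Pol(M_i,M_j)$, carry the $i$th factor of $X$ past the
$j$th. We get a nonzero $\U$-homomorphism from $X$ that kills $v$, so
$\U v\neq X$. If $x_j/x_i\in\Pol(M_i,M_j)$, start from the product in which
$M_j(x_j)$ stands immediately before $M_i(x_i)$, and carry it back to its place.
We get a nonzero weight-preserving $\U$-homomorphism into $X$ that kills the
vacuum. Its image does not contain $v$. \qed

\subsection{Proof of Theorem \ref{th:main}}
Part (i) is Proposition \ref{pr:poles}. Put $X=M_1(x)\ot M_2(y)$ and
$X^{\rm op}=M_2(y)\ot M_1(x)$. Let $\rr:X\to X^{\rm op}$ and
$\rr':X^{\rm op}\to X$ be the maps defined at the end of Section \ref{sec:II}.

\begin{lemma}\label{le:im}
For all $x,y\in\C^\times$, the $\B$-module $\im\rr$ is irreducible.
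\end{lemma}

\begin{proof}
We first find a one-dimensional weight space in $\im\rr$. Let $\mathcal E$ be as
in Lemma \ref{le:basic}\,(ii). Put $\eta({\bf m})=-\sum km_k$ for
$\natural=(1,2)$, and $\eta({\bf m})=-\sum(n+1-k)m_k$ otherwise. Every element
of $\mathcal E$ increases $\eta$, and $\eta\le0$ on all weights. Choose a weight
$\mu$ of the $\U$-module $\im\rr$ with $\eta(\mu)$ maximal. Then $\mathcal E$
kills $(\im\rr)_\mu$.

Write a nonzero vector of this space as
$\sum c_{\bf m}\ket{\bf m}\ot\ket{\mu-{\bf m}}$. Among the terms with
$c_{\bf m}\neq0$, take one with $\eta({\bf m})$ maximal. The form of the
coproduct shows that $\mathcal E$ kills $\ket{\bf m}$. By Lemma
\ref{le:basic}\,(ii), this ${\bf m}$ is the same for all such vectors. So the
linear form $c_{\bf m}$ is injective on $(\im\rr)_\mu$, and
$\dim(\im\rr)_\mu=1$.

Apply Lemma \ref{le:AB}\,(a) to $Y=\B X_\mu$. Since $\rr(Y)\ne0$, we have
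$\rr(Y)^\flat=M_1$, and hence $Y=X$. So $(\im\rr)_\mu$ generates $\im\rr$.

Next let $Y$ be the largest graded submodule of $X^{\rm op}$ with $Y_\mu=0$. If
$Y\ne0$, then $Y^\flat=M_1$, and Lemma \ref{le:AB}\,(b) gives
$\im\rr\subset Y$, which is false. So every nonzero graded submodule of $\im\rr$
contains the line $(\im\rr)_\mu$, and therefore equals $\im\rr$. Now apply Lemma
\ref{le:gr}\,(ii).
\end{proof}

An operator $R$ satisfies \eqref{int} for $\B$ exactly when $PR$ is a
$\B$-homomorphism $X\to X^{\rm op}$. If $x/y\notin\Pol$, then $v$ generates $X$
by Theorem \ref{th:multi}. A homomorphism maps $v$ to a multiple of the vacuum
by Lemma \ref{le:gr}\,(i), so it is a multiple of $\rr$. This proves (ii) for
$x/y\notin\Pol$.

Let $R'(z)$ be the normalized matrix for the pair $(M_2,M_1)$. The same argument
gives $\rr'\rr=1$ and $\rr\rr'=1$ when $x/y\notin\Pol\cup\Pol^{-1}$. Hence
$PR(z)$ and $PR'(z^{-1})$ are inverse to each other as rational functions on
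each weight space.

Now let $z_0=x/y\in\Pol$. Then $z_0^{-1}\notin\Pol$. With $\zeta=z-z_0$ we can
write
\[
PR(z)=\zeta^{-1}\rr+\rr_0+O(\zeta),\qquad
PR'(z^{-1})=\rr'+\zeta\rr'_1+O(\zeta^2).
\]
Multiplying in both orders gives
\[
\rr'\rr=0,\qquad\rr\rr'=0,\qquad\rr'\rr_0+\rr'_1\rr=1,\qquad
\rr_0\rr'+\rr\rr'_1=1 .
\]
Therefore $\ker\rr=\im\rr'$ and $\ker\rr'=\im\rr$. By Lemma \ref{le:im}, both
$X$ and $X^{\rm op}$ have length two.

By Theorem \ref{th:multi}\,(ii), every nonzero submodule of $X$ contains $v$,
and so contains $\im\rr'=\B v$. Thus $\ker\rr$ is the only proper nonzero
submodule of $X$. By Theorem \ref{th:multi}\,(i), the vacuum generates
$X^{\rm op}$. So the vectors of a proper submodule $Y\subset X^{\rm op}$ have no
vacuum component, by Lemma \ref{le:gr}\,(i). Then $v\notin\rr'(Y)$, which forces
$\rr'(Y)=0$. Thus $\ker\rr'$ is the only proper nonzero submodule of
$X^{\rm op}$. Both kernels are $\U$-submodules, and (iii) is proved.

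Finally, $X$ and $X^{\rm op}$ are not isomorphic, since only the second is
generated by its vacuum. So a nonzero homomorphism $X\to X^{\rm op}$ has kernel
$\ker\rr$ and image $\im\rr$. It is $\rr$ followed by an endomorphism of the
irreducible module $\im\rr$. This endomorphism has an eigenvalue, because the
joint eigenspaces of the $k_i$ are finite-dimensional, and hence it is a scalar.
This proves (ii) for $x/y\in\Pol$. \qed

\end{document}
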